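\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cis}{complete interpolating sequence}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\LARGE\bf Complex complete interpolating sequences,\\[.5ex] weighted trees, and conformal mapping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\noindent
\begin{small}
Semmler parameterized the real \cis s by conformal maps onto comb domains and asked for a representation of this kind in the complex case. We give one for all \cis s of $PW^p_\pi$, $1<p<\infty$, with no restriction on the imaginary parts. The comb is replaced by a surface glued from strips along a tree. The heights of the vertices are subject to explicit necessary and sufficient conditions, and the widths of the strips are free.
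\end{small}
\vspace{1ex}

\noindent
Subject Classification: 42A65, 30D15, 30C20, 30F20

\section{Interpolation at complex points in Paley--Wiener spaces}

Fix $1<p<\infty$. The space $PW^p_\pi$ consists of the entire functions of exponential type at most $\pi$ whose restrictions to $\R$ are in $L^p$. A sequence $\Lambda\subset\C$ of distinct points is a \emph{\cis} if the equations $f(\lambda)=a_\lambda$, $\lambda\in\Lambda$, have exactly one solution $f\in PW^p_\pi$ whenever
\[\sum_{\lambda\in\Lambda}|a_\lambda|^pe^{-p\pi|\Im\lambda|}(1+|\Im\lambda|)<\infty .\]
For $p=2$ this says that $\{e^{i\lambda t}\}$ is an unconditional basis of $L^2(-\pi,\pi)$. Such bases were described by Pavlov \cite{pav} for $\Lambda$ in a strip, by Nikolskii \cite{nik} for $\Lambda$ in a half-plane, and by Minkin \cite{min} in general. Lyubarskii and Seip \cite{ls} treated all $p$.

\begin{thm}[\cite{ls}]\label{LS}
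$\Lambda$ is a \cis\ if and only if the following hold.
\begin{enumerate}
\item[\rm(i)] $\dist(x,\Lambda)$ is bounded on $\R$, and there are $\varepsilon,C>0$ with
\begin{gather}
|\lambda-\mu|\ge\varepsilon(1+|\Im\lambda|),\qquad \lambda,\mu\in\Lambda,\ \lambda\ne\mu,\label{S}\\
\sum_{\lambda\in\Lambda,\ |\lambda-x|\le s}(1+|\Im\lambda|)\le Cs,\qquad x\in\R,\ s\ge1.\label{M}
\end{gather}
\item[\rm(ii)] The \emph{generating function} $F(z)=\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\,|\lambda|<R}(1-z/\lambda)$ exists and has exponential type $\pi$. (The point $\lambda=0$ contributes the factor $z$.)
\item[\rm(iii)] The weight $\omega(x)=(|F(x)|/\dist(x,\Lambda))^p$ satisfies, for all bounded intervals $J$,
\[\int_J\omega\,\Big(\int_J\omega^{-1/(p-1)}\Big)^{p-1}\le C|J|^p.\]
\end{enumerate}
\end{thm}

Here (\ref{S}) and (\ref{M}) are the geometric form of the Carleson condition used in \cite{ls}, cf.\ \cite[Theorem VII.1.1]{gar}. The necessity of the bound on $\dist(x,\Lambda)$ is shown in Section 2 of \cite{ls}. The discrete version of (iii), for a positive sequence $\{d_n\}_{n\in\Z}$, reads
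\begin{equation}
\sum_{n\in I}d_n\Big(\sum_{n\in I}d_n^{-1/(p-1)}\Big)^{p-1}\le C|I|^p\tag{$\tilde A_p$}\label{Ap}
\end{equation}
for all finite sets $I$ of consecutive integers.

Theorem \ref{LS} tests a given sequence, but it does not generate all sequences from data that can be prescribed. For real sequences this was achieved by Semmler \cite{sem}. He noted that his result carries over to $p\ne2$, and he asked whether the generating function can be represented by conformal mappings in the general complex case, where the reflection principle is not directly available. Passing to real parts does not settle this even in a strip, as the \cis\ $(2\Z+i)\cup(2\Z-i)$ shows.

Theorem \ref{main} below answers the question by a one-to-one parameterization of all \cis s. We know of no earlier parameterization that covers all complex sequences.

We write $z=x+iy$ and $f^*(z)=\overline{f(\bar z)}$, and $D(z,r)$ denotes an open disc. The positive constants $C,c,\varepsilon$ may change from line to line, and $\asymp$ means that a quotient stays between two such constants.

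\section{Combs and weighted trees}\label{trees}

Real entire functions with prescribed real critical values were constructed by MacLane \cite{mac}; see \cite{ey} for the associated comb domains. Eremenko and Sodin \cite{es} identified the combs of sine-type functions, and Semmler extended their theorem as follows.

\begin{thm}[\cite{sem}]\label{semmler}
Let $p=2$, let $c_n>0$, and let $\{c_n^2\}$ satisfy $(\tilde A_2)$. Let $\varphi$ be a suitably normalized conformal map of a half-plane onto the plane slit along the rays $\{x+i\pi n:x\le\log c_n\}$, $n\in\Z$. Then $e^\varphi$ extends to an entire function with critical values $(-1)^nc_n$ whose zeros form a real \cis. All real \cis s arise in this way.
\end{thm}

This comb is a row of strips of width $\pi$, one for each zero. To regain the symmetry for complex $\Lambda$, we shall represent $G=FF^*$ instead of $F$. The strips are then arranged along the graph formed by the lines of steepest descent of $|G|$ from its critical points. For polynomials this is Smale's Newtonian graph, which is known to be a tree; see Shub, Tischler and Williams \cite{stw}. We need an infinite, symmetric version.

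A \emph{weighted tree} is a countable tree $T$ whose vertices $v$ have \emph{heights} $u(v)\in[-\infty,\infty)$, different for adjacent vertices. A vertex of height $-\infty$ is a \emph{node}, and any other vertex is a \emph{saddle}. We require the following.
\begin{enumerate}
\item[(T1)] A saddle has finitely many edges, in a given cyclic order. At least two lead down, and no two consecutive ones lead up.
\item[(T2)] A node is \emph{simple} or \emph{double}. Its edges are attached at distinct points of an oriented circle of length $\pi$ or $2\pi$, respectively.
\item[(T3)] For every $t\in\R$, only finitely many vertices of height less than $t$ can be reached from a given vertex along monotone paths.
\item[(T4)] $T$ has an involution, the \emph{mirror symmetry}, which preserves heights, reverses the cyclic orders, and acts on the circles by orientation reversing isometries. Its fixed set is a doubly infinite oriented path, the \emph{axis}. Nodes on the axis are double, and the height has infinitely many local maxima along the axis in both directions.
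\end{enumerate}
A \emph{marking} of $T$ is a set $\Lambda$ of nodes that contains every double node and exactly one node of each mirror pair of simple nodes.

To build a surface from $T$, let $T_t$ be the locally finite graph spanned by the vertices of height less than $t$. The edges of $T_t$ divide the circle of each of its nodes into arcs. For an arc of length $\alpha$ take a half-strip
\[\{w:\Re w<t,\ 0\le\Im w\le\alpha\}.\]
From each end of the arc walk up the edge attached there, on the side facing the arc. At each saddle pass to the neighboring edge of $T_t$ on that side, provided it leads up. The walk stops at a saddle $v$, between two consecutive downward edges, and a second such walk arrives along the other of these edges. For $\Re w\le u(v)$ we glue the two corresponding sides of half-strips to their walks, with $\Re w$ as the height. For $\Re w\ge u(v)$ we glue them to each other, and call the resulting line a \emph{seam}. If a node has no edge in $T_t$, its half-strip is closed to a half-cylinder.

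By (T1) and (T3), each side of each edge is used once. After adding the nodes at $\Re w=-\infty$, we have a Riemann surface $X_t$. The total angle at a saddle with $k$ downward edges is $2\pi k$. The strips along each boundary walk of $T_t$ form a collar, so $X_t$ deformation retracts onto $T_t$. Raising $t$ only prolongs and subdivides the old strips and adds new ones. Hence
\[X=\bigcup_tX_t\]
is a simply connected Riemann surface. The height extends to $X$ as $u=\Re w$, and $X_t=\{u<t\}$.

The differential $2\,dw$ has residue $1$ at simple nodes and $2$ at double nodes. So there is a holomorphic function $G$ on $X$ with
\[dG/G=2\,dw,\qquad u=\tfrac12\log|G|.\]
Its zeros are the nodes, and its other critical points are the saddles. At a node on the axis the two axis edges are attached at opposite points. Therefore $\arg G$ is constant on the axis, and we normalize $G\ge0$ there.

Finally we map a disc $\{|z|<\varrho\}$, $\varrho\le\infty$, conformally onto $X$, so that the mirror symmetry becomes conjugation and the axis becomes the real diameter with its usual orientation. We identify $X$ with this disc and say that $G$ \emph{arises from} $T$. For any marking, the zeros of $G$ are $\Lambda$ together with $\bar\Lambda$, counted with multiplicity.

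If only finitely many vertices hang from each bounded piece of the axis, we may take $t=\infty$. The strips on one side of $T$ then form a plane with horizontal slits, and $G=e^{2\varphi}$, where $\varphi$ maps the upper half of $X\setminus T$ conformally onto this comb. If $T$ consists of its axis alone, with nodes and saddles alternating, we recover the comb of Theorem \ref{semmler}.

A \emph{gradient curve} is a curve on which $\arg G$ is constant and $u$ is strictly monotone. It may pass through critical points and may end at a zero. The next lemma is proved in Section \ref{lemmas}.

\begin{lem}\label{treelemma}
Let $G$ be entire and nonnegative on $\R$, with zeros of multiplicity at most two, and with strict local maxima on $\R$ tending to both $+\infty$ and $-\infty$. Put $u=\frac12\log|G|$. Suppose that for every bounded set and every $t$, the gradient curves in $\{u\le t\}$ that meet this set have a bounded union. Then $G$ arises from exactly one weighted tree.
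\end{lem}

\section{Characterization of complex \cis s}

Let $T$ be a weighted tree. Number the local maxima of the height on the axis in increasing order as $x_n$, $n\in\Z$. We call them \emph{peaks}, and put
\[h_n=u(x_n),\qquad m_n=\min_{[x_n,x_{n+1}]}u\ge-\infty .\]
Let $H(v,v')$ be the largest height on the path in $T$ from $v$ to $v'$. Since $X_t$ retracts onto $T_t$, for distinct vertices we have
\begin{equation}\label{pass}
H(v,v')=\min_\gamma\,\max_\gamma u,\qquad\gamma\text{ a curve in $X$ from $v$ to $v'$.}
\end{equation}
If the path from a node $\lambda$ first meets the axis in $[x_n,x_{n+1})$, we set
\[n(\lambda)=n,\qquad t_\lambda=H(\lambda,x_n)-h_n\ge0,\qquad\zeta_\lambda=n\pm it_\lambda .\]
The sign is $+$ above the axis and $-$ below it; on the axis $t_\lambda=0$. All these quantities are read off from $T$, without any conformal map.

To see their meaning, think of $u$ as roughly a local level plus $\pi|y|$. A distant zero $\lambda$ lies at the bottom of a narrow pit, whose rim is about $\pi|\Im\lambda|$ above that level. So $\zeta_\lambda$ should be a rough copy of $\lambda$. This suggests the following conditions on a marked tree.
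\begin{enumerate}
\item[(H1)] The sequence $\{e^{ph_n}\}$ satisfies (\ref{Ap}).
\item[(H2)] There is $N$ such that $\sum_{k=n}^{n+N-1}(h_k-m_k)\ge1$ for all $n$.
\item[(H3)] $\sum_{\lambda\in\Lambda,\ |\zeta_\lambda-n|\le r}(1+t_\lambda)\le Cr$ for all $n\in\Z$ and $r\ge1$.
\item[(H4)] For distinct $\lambda,\mu\in\Lambda$ we have $|\zeta_\lambda-\zeta_\mu|\ge\varepsilon t_\lambda-C$ and $H(\lambda,\mu)\ge h_{n(\lambda)}-C$.
\end{enumerate}
The widths of the strips do not occur in these conditions.

\begin{thm}\label{main}
Let $1<p<\infty$, and let a weighted tree with marking $\Lambda$ satisfy {\rm(H1)--(H4)}. Then $X$ is conformally the plane, and $G$ has positive finite exponential type. Normalize the conformal map so that this type is $2\pi$. Then $\Lambda$ is a \cis\ for $PW^p_\pi$. Its generating function satisfies, for some $c>0$,
\begin{equation}\label{rep}
FF^*=cG,\qquad F(z)^2=c\,G(z)\prod_{\lambda\in\Lambda\setminus\R}\frac{1-z/\lambda}{1-z/\bar\lambda},
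\end{equation}
and its points satisfy
\begin{equation}\label{pos}
|\Re\lambda-x_{n(\lambda)}|+\big|\,\pi|\Im\lambda|-t_\lambda\big|\le C(1+|\Im\lambda|)^{2/3}.
\end{equation}
Conversely, every \cis\ in $\C$ arises in this way. The correspondence is a bijection between \cis s modulo real translations and isomorphism classes of marked trees with {\rm(H1)--(H4)} modulo a common shift of the heights.
\end{thm}

\begin{proof}
Both directions pass through the same class of functions. Let $Pu$ denote the Poisson integral of $u|_\R$, and let $g(z,\lambda)=\log|(z-\bar\lambda)/(z-\lambda)|$. Call an entire function $G$ with $G\ge0$ on $\R$ \emph{regular}, with \emph{level} $h:\R\to\R$, if $u=\frac12\log|G|$ satisfies
\begin{gather}
\int_{x-s}^{x+s}|u(\xi)-h(x)|\,d\xi+\sum_{|\lambda-x|\le s}|\Im\lambda|\le Cs\log(2+s),\qquad x\in\R,\ s\ge1,\label{R1}\\
u(z)=\pi y+Pu(z)-\tfrac12\sum_{\Im\lambda>0}g(z,\lambda),\qquad y>0.\label{R2}
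\end{gather}
Both sums run over the zeros of $G$ with multiplicity. Comparing (\ref{R1}) on overlapping intervals gives
\begin{equation}\label{hlog}
|h(x)-h(x')|\le C\log(2+|x-x'|).
\end{equation}
We postpone the proof of the following properties to Section \ref{lemmas}.

\begin{lem}\label{reg}
Let $G$ be regular.
\begin{enumerate}
\item[\rm(a)] $u(z)\le h(x)+\pi|y|+C\log(2+|y|)$.
\item[\rm(b)] If $|y|$ is large, every curve from $z$ to the circle of radius $|y|^{2/3}$ about $z$ contains a point where $u\ge h(x)+\pi|y|-5|y|^{2/3}$.
\item[\rm(c)] Every sequence of the functions $G_x=e^{-2h(x)}G(x+\cdot)$, $x\in\R$, has a locally uniformly convergent subsequence. Each limit function is nonconstant and has a zero.
\item[\rm(d)] A descending gradient curve from $z$ stays in the set of points $\xi+i\eta$ with $|\xi-x|\le C(1+|y|)^{2/3}$ and $|\eta|\le C(1+|y|)$.
\item[\rm(e)] The local maxima of $G|_\R$ form an increasing sequence $\{x_n\}_{n\in\Z}$ with $1+|x_n-x_k|\asymp1+|n-k|$.
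\item[\rm(f)] The gradient curves of $G$ satisfy the hypothesis of Lemma \ref{treelemma}.
\end{enumerate}
\end{lem}

We also need a system of cross-cuts, available for any weighted tree. Both real directions at $x_n$ descend, so some ascending gradient curve leaves $x_n$ into the upper half of $X$. We continue it through saddles in any way until $u\to\infty$, which is possible by (T3). It consists of edges, possibly followed by a seam. Since $T$ has no cycles, it does not return to the axis, and curves from different peaks are disjoint.

Adding the mirror image gives a cross-cut $\Gamma_n$ of $X$, on which $G>0$ and $u\ge h_n$. If a path in $T$ meets $\Gamma_k$, then $\Gamma_k$ continues it in $T$ to $x_k$. Hence
\begin{equation}\label{col}
n(\lambda)\in\{k,k+1\}\quad\text{for each node $\lambda$ between $\Gamma_k$ and $\Gamma_{k+1}$.}
\end{equation}
Moreover,
\begin{equation}\label{cross}
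\text{every curve from $\Gamma_k$ to $\Gamma_{k+1}$ contains a point where }G\in(-\infty,e^{2m_k}].
\end{equation}
Indeed, by the argument principle the components of $G^{-1}(\C\setminus(-\infty,e^{2m_k}])$ are simply connected. The component containing $\Gamma_k$ is symmetric, so it meets the axis in an interval. This interval omits the minimum point between $x_k$ and $x_{k+1}$. Thus $\Gamma_{k+1}$ lies in another component.

The main step is the following lemma. As in \cite{sem}, growth is controlled by moduli of curve families, but here only crude bounds for the moduli are available.

\begin{lem}\label{core}
If {\rm(H1)--(H3)} hold, then $\varrho=\infty$. After a dilation, $G$ is regular with level $h=h_n$ on $[x_n,x_{n+1})$.
\end{lem}

\begin{proof}
\emph{Step 1. An exhaustion.} Keeping one term of each sum in (\ref{Ap}), we get
\begin{equation}\label{hn}
|h_n-h_k|\le C+\log(1+|n-k|).
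\end{equation}
Fix an integer $r_0\ge\max(N,2)$ such that $|h_n-h_k|\le r/2$ whenever $r\ge r_0$ and $|n-k|\le r$. For integers $r\ge r_0$ consider the part of $\{u<h_n+r\}$ strictly between $\Gamma_{n-r}$ and $\Gamma_{n+r}$. Let $Q(n,r)$ be its component containing $x_n$.

By the maximum principle $Q(n,r)$ is simply connected. It meets the axis in $(x_{n-r},x_{n+r})$, and
\begin{equation}\label{bdry}
u\ge h_n-C-\log(1+r)\quad\text{on }\partial Q(n,r).
\end{equation}
A node $\lambda$ belongs to $Q(n(\lambda),r)$ as soon as $r>t_\lambda$. Conversely, by (\ref{pass}) and (\ref{col}), the nodes in $Q(n,r)$ satisfy $|n(\lambda)-n|\le r$ and $t_\lambda\le2r$. By symmetry (H3) holds for the set of all nodes, so $Q(n,r)$ contains at most $Cr$ nodes.

An open half-strip of $X_{h_n+r}$ does not meet $\Gamma_{n\pm r}$. If it meets $Q(n,r)$, it therefore lies in $Q(n,r)$ together with its node. So $Q(n,r)$ is covered by the closures of finitely many half-strips of total width at most $Cr$. In particular, it is relatively compact.

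\emph{Step 2. Moduli.} On $Q(n,2r)$ use the metric that equals $|dw|$ where $u>h_n-2r$ and vanishes elsewhere. Its area is at most $Cr^2$. Consider a curve in $Q(n,2r)$ from $\overline{Q(n,r)}$ to $\partial Q(n,2r)$. If it ends where $u=h_n+2r$, its length is at least $r$.

Otherwise it contains non-overlapping arcs joining $\Gamma_k$ to $\Gamma_{k+1}$ for $r$ consecutive values of $k$, all with $h_k\ge h_n-r$. On such an arc, (\ref{cross}) shows that either $u$ drops from at least $h_k$ to $m_k$, or $\Im w$ changes by at least $\pi/2$. So the arc has length at least $\min(1,h_k-m_k)$. By (H2) the whole curve has length at least $r/(2N)$.

The extremal distance from $\overline{Q(n,r)}$ to $\partial Q(n,2r)$ is thus at least a constant $c>0$. By the series rule, the extremal distance to $\partial Q(n,2^jr)$ is at least $cj$. This forces $\varrho=\infty$.

By Teichm\"uller's extremal problem \cite[Chapter 4]{ahl}, the extremal distance between a continuum of diameter $d$ and an unbounded closed connected set within distance $2d$ of it is bounded by an absolute constant. Hence there is an integer $K$, independent of $n$ and $r$, with
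\begin{equation}\label{disc}
D\big(x_n,2\diam Q(n,r)\big)\subset Q(n,Kr).
\end{equation}
Put $\delta_n=\diam Q(n,r_0)$. Iteration gives
\begin{equation}\label{iter}
D(x_n,2^j\delta_n)\subset Q(n,K^jr_0),\qquad j\ge1.
\end{equation}
So for $s\ge1$ the disc $D(x_n,s\delta_n)$ lies in some $Q(n,r)$ with $r\le Cs^a$, where $a$ is fixed.

\emph{Step 3. Estimates on the scale $\delta_n$.} Put
\[f_n(z)=e^{-2h_n}G(x_n+\delta_nz),\qquad u_n=\tfrac12\log|f_n|.\]
Then $f_n(0)=1$ and $u_n(z)\le C(1+|z|)^a$. On the real line (\ref{hn}) gives the better bound $u_n(x)\le C\log(2+|x|)$. The $f_n$ form a normal family of functions equal to $1$ at the origin, so
\begin{equation}\label{local}
\int_{-b}^b|u_n|\le Cb,\qquad 0<b\le1.
\end{equation}
The interval $J_k=[x_k-\delta_k,x_k+\delta_k]$ contains $[x_{k-r_0},x_{k+r_0}]$. By (\ref{disc}) it lies in $(x_{k-Kr_0},x_{k+Kr_0})$. Hence the $J_k$ have bounded overlap.

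For $s\ge1$ the interval $J=[x_n-s\delta_n,x_n+s\delta_n]$ is covered by the $J_k$ with $x_k\in J$. For these $k$ we have $|h_k-h_n|\le C\log(2+s)$, and (\ref{local}) gives $\int_{J\cap J_k}|u-h_k|\le C|J\cap J_k|$. Summing over $k$, we find
\begin{equation}\label{int}
\int_{-s}^s|u_n|\le Cs\log(2+s).
\end{equation}

Next, say that a node is of generation $j\ge0$ if $2^j\le1+t_\lambda<2^{j+1}$. It then lies in $Q(n(\lambda),r)$ for $r=2^{j+1}r_0$. By (\ref{disc}) its shadow $[\Re\lambda-|\Im\lambda|,\Re\lambda+|\Im\lambda|]$ lies in $(x_{n(\lambda)-Kr},x_{n(\lambda)+Kr})$. A point of $[x_k,x_{k+1})$ can therefore belong to this shadow only if $|\zeta_\lambda-k|\le(K+1)r$.

By (H3), the shadows of one generation have overlap at most $C$, uniformly in $j$. Only $C\log(2+s)$ generations occur in $D(x_n,s\delta_n)$. Thus
\begin{equation}\label{zer}
\sum_{f_n(\lambda)=0,\ |\lambda|\le s}|\Im\lambda|\le Cs\log(2+s).
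\end{equation}

\emph{Step 4. The type.} By (\ref{int}) and (\ref{zer}), the function
\[v=u_n-Pu_n+\tfrac12\sum_{f_n(\lambda)=0,\ \Im\lambda>0}g(\cdot,\lambda)\]
is well defined and harmonic in the upper half-plane. It extends continuously by $0$ to $\R$; at a real zero $\xi$ we use that $\log|z-\xi|$ is its own Poisson integral. Also $Pu_n(z)\le C\log|z+2i|$.

By (\ref{bdry}) and (\ref{iter}), $u_n\ge-C\log(2+|z|)$ on the rescaled boundaries of the domains $Q(n,K^jr_0)$, $j\ge1$. These domains exhaust the plane. The minimum principle gives $v+C\log|z+2i|\ge0$ in the upper half-plane. The Herglotz representation now shows that $v$ is a nonnegative multiple of $y$. Changing variables, we obtain
\begin{equation}\label{sigma}
u_n=\sigma\delta_ny+Pu_n-\tfrac12\sum g(\cdot,\lambda)
\end{equation}
with $\sigma\ge0$ independent of $n$.

The mean of $g(\cdot,\lambda)$ over $D(2i,1)$ is at most $C\Im\lambda/(1+|\lambda|^2)$. Averaging (\ref{sigma}) over this disc and using (\ref{int}) and (\ref{zer}), we get $\sigma\delta_n\le C$.

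Suppose that $\sigma\delta_n\to0$ along some sequence of indices, repetitions being allowed. By (\ref{sigma}), a subsequence of the $f_n$ converges to a polynomial $q$ with $q(0)=1$. By (H2), the oscillation of $u_n$ on $[-1,1]$ is at least $1/N$, so $q$ is not constant. Given $r\ge r_0$, choose a circle about $0$ on which $|q|>e^{2r}$ and $q'\ne0$. Far out in the subsequence, this circle encloses the rescaled $Q(n,r)$, and hence at least $2r-1$ zeros of $f_n'$. By Hurwitz's theorem $\deg q\ge2r$ for every $r$, which is absurd.

Therefore $\sigma>0$ and $\sigma\delta_n\asymp1$. We dilate to make $\sigma=\pi$. Then $\delta_n\asymp1$ and $x_{n+1}-x_n\le\delta_n$, and (\ref{int})--(\ref{sigma}) give (\ref{R1}) and (\ref{R2}).
\end{proof}

The next two lemmas translate between the tree and the plane.

\begin{lem}\label{dict}
Let a regular $G$ arise from a marked tree, and let $h_n-h(x_n)$ be bounded. Then {\rm(\ref{pos})} holds, {\rm(H3)} is equivalent to {\rm(\ref{M})}, and {\rm(H4)} is equivalent to {\rm(\ref{S})}.
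\end{lem}

\begin{proof}
By Lemma \ref{reg}(d), $\Gamma_k$ lies in $\{|x-x_k|\le C(1+|y|)^{2/3}\}$. The two complementary regions of this set lie on opposite sides of $\Gamma_k$. With (\ref{col}) and Lemma \ref{reg}(e), this bounds the first term in (\ref{pos}). By (\ref{hlog}) it follows that
\[|h(\Re\lambda)-h_{n(\lambda)}|\le C\log(2+|\Im\lambda|).\]
Now use (\ref{pass}). Lemma \ref{reg}(a) on the segment from $\lambda$ to $x_{n(\lambda)}$ bounds $t_\lambda$ from above. Lemma \ref{reg}(b) bounds it from below when $|\Im\lambda|$ is large, and otherwise $t_\lambda\ge0$ suffices. This proves (\ref{pos}).

From (\ref{pos}) and Lemma \ref{reg}(e) we obtain
\[1+t_\lambda\asymp1+|\Im\lambda|,\qquad 1+|\zeta_\lambda-n|\asymp1+|\lambda-x_n| .\]
So (H3) and (\ref{M}) are equivalent. Using also $t_\mu\le t_\lambda+|\zeta_\lambda-\zeta_\mu|$ and $|\Im\mu|\le|\Im\lambda|+|\lambda-\mu|$, we get
\begin{equation}\label{comp}
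|\lambda-\mu|+(1+t_\lambda)^{2/3}\asymp|\zeta_\lambda-\zeta_\mu|+(1+t_\lambda)^{2/3}.
\end{equation}
Hence the first inequality of (H4) is equivalent to the validity of (\ref{S}) for all $\lambda$ outside some horizontal strip. For $\lambda$ outside a sufficiently wide strip, (\ref{S}) also implies the second inequality of (H4), by Lemma \ref{reg}(b).

It remains to consider pairs $\lambda_j\ne\mu_j$ with $\Im\lambda_j$ bounded. We may assume that $\Im\lambda_j\to\eta$ and $G_{\Re\lambda_j}\to G_\infty$. If $|\lambda_j-\mu_j|\to0$, then (\ref{pass}), applied to the connecting segments, gives $H(\lambda_j,\mu_j)-h_{n(\lambda_j)}\to-\infty$. If $|\lambda_j-\mu_j|$ is bounded below, choose a small circle about $i\eta$ on which $G_\infty\ne0$. For large $j$, every curve from $\lambda_j$ to $\mu_j$ crosses the translate of this circle by $\Re\lambda_j$. So $H(\lambda_j,\mu_j)-h_{n(\lambda_j)}$ is bounded below. Inside any strip, therefore, (\ref{S}) is equivalent to the second inequality of (H4).
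\end{proof}

\begin{lem}\label{weight}
Let $G$ be regular, let its zeros be $\Lambda$ together with $\bar\Lambda$, and let {\rm(\ref{S})} hold. Then $\dist(x,\Lambda)$ and $u(x_n)-h(x_n)$ are bounded. The weight $(G(x)^{1/2}/\dist(x,\Lambda))^p$ satisfies the inequality in Theorem {\rm\ref{LS}(iii)} if and only if $\{e^{pu(x_n)}\}$ satisfies {\rm(\ref{Ap})}.
\end{lem}

\begin{proof}
Take any real sequence $\xi_j$ with $G_{\xi_j}\to G_\infty$. Since $G_\infty$ has a zero, $\dist(\xi_j,\Lambda)$ is bounded. If $G_\infty(0)\ne0$, then $G_{\xi_j}(0)$ and $\dist(\xi_j,\Lambda)$ are both comparable to $1$ for large $j$.

If $G_\infty(0)=0$, then by (\ref{S}) exactly one point of $\Lambda-\xi_j$ tends to $0$. So the zero is double and $G''_\infty(0)>0$. Dividing out the two conjugate linear factors shows that $G_{\xi_j}(0)/\dist(\xi_j,\Lambda)^2\to G''_\infty(0)/2$, where the quotient is defined by continuity on $\Lambda$. In this case $\xi_j$ is not a local maximum for large $j$.

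By Lemma \ref{reg}(c) we conclude that $\dist(x,\Lambda)$ and $u(x_n)-h(x_n)$ are bounded, and that
\[G(x)^{1/2}/\dist(x,\Lambda)\asymp e^{h(x)}.\]
By (\ref{hlog}), $h$ has bounded oscillation on intervals of bounded length. For all intervals $J$ longer than a suitable constant, Lemma \ref{reg}(e) therefore gives
\[\int_Je^{qh}\asymp\sum_{x_n\in J}e^{qu(x_n)},\qquad q=p,\ -\tfrac p{p-1},\ 0.\]
The last assertion follows.
\end{proof}

To finish, we use standard facts on the Cartwright class \cite[Lectures 16--18]{lev}. This class consists of the entire functions of exponential type with $\int_\R\log^+|f|\,(1+x^2)^{-1}dx<\infty$. By Krein's theorem, these are exactly the entire functions of bounded type in both half-planes, and the exponential type is the larger of the two mean types. In each half-plane $\log|f|$ has the Nevanlinna representation, with the mean type as the coefficient of $|y|$. The nonzero zeros satisfy $\sum|\Im(1/\lambda)|<\infty$, and $\sum1/\lambda$ converges as a principal value. If $f$ is real on $\R$, it is a constant times the principal value product over its zeros.

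\emph{Sufficiency.} Assume (H1)--(H4). By Lemma \ref{core}, $G$ is regular after a dilation. It then has type $2\pi$ by Lemma \ref{reg}(a),(b), and it belongs to the Cartwright class by (\ref{R1}). Lemma \ref{dict} gives (\ref{pos}), (\ref{S}) and (\ref{M}), and Lemma \ref{weight} shows that $\dist(x,\Lambda)$ is bounded.

The zeros of $G$ are $\Lambda$ together with $\bar\Lambda$. Hence $\sum_{\lambda\in\Lambda\setminus\{0\}}1/\lambda$ converges as a principal value, $F$ exists, and (\ref{rep}) holds. In either half-plane the product in (\ref{rep}) is a quotient of Blaschke products. So $F$ has bounded type and mean type $\pi$ in both half-planes, and its exponential type is $\pi$. Since $|F|^2=cG$ on $\R$, Lemma \ref{weight} and (H1) give condition (iii). By Theorem \ref{LS}, $\Lambda$ is a \cis.

\emph{Necessity.} Let $\Lambda$ be a \cis, and put $G=FF^*$. The logarithm of the weight $\omega$ in Theorem \ref{LS} belongs to BMO \cite[Chapter VI]{gar}. Let $h(x)$ be the mean of $\frac1p\log\omega$ over $[x-1,x+1]$. Then
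\[\int_{x-s}^{x+s}\big|\tfrac1p\log\omega-h(x)\big|\le Cs\log(2+s),\qquad s\ge1.\]
By Theorem \ref{LS}(i), the integral of $|\log\dist(\cdot,\Lambda)|$ over unit intervals is bounded. Together with (\ref{M}) this proves (\ref{R1}), and $F$ is in the Cartwright class. As $F/F^*$ is a quotient of Blaschke products, the two mean types of $F$ coincide, and so both equal $\pi$. This gives (\ref{R2}).

Thus $G$ is regular. By Lemmas \ref{reg} and \ref{treelemma} it arises from a weighted tree, which is marked by $\Lambda$. Lemma \ref{weight} gives (H1) and the boundedness of $h_n-h(x_n)$. Lemma \ref{dict} then gives (H3) and (H4).

By Lemma \ref{reg}(c), the oscillation of $u$ on real intervals of length one is bounded below. Computing the total variation of $u$ on $[x_n,x_{n+N}]$, we obtain
\[2\sum_{k=n}^{n+N-1}(h_k-m_k)+h_{n+N}-h_n\ge cN-C .\]
In view of (\ref{hn}), this is (H2) for large $N$.

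\emph{Uniqueness.} By (\ref{rep}) and Lemma \ref{treelemma}, $\Lambda$ determines the marked tree up to a shift of the heights. Conversely, the tree determines the conformal map up to $z\mapsto az+b$ with $a>0$ and $b\in\R$, and the type fixes $a$.
\end{proof}

\section{Explicit families of \cis s}

If $\Lambda$ is real, then $G=F^2$ has only real critical points, and $T$ is its own axis. Here $m_n=-\infty$ and $\zeta_\lambda=n(\lambda)$, so (H2)--(H4) follow from (H1). Thus Theorem \ref{main} contains Theorem \ref{semmler} and its version for $p\ne2$. The simplest complex case needs one more sequence.

\begin{cor}
Let $0\le b_n<\min(c_n,c_{n+1})$ for $n\in\Z$. Suppose that $\{c_n^p\}$ satisfies {\rm(\ref{Ap})} and that, for some $\varepsilon>0$, the set $\{n:b_n\le(1-\varepsilon)c_n\}$ meets every interval of some fixed length. Then there is a real entire function $G$ of exponential type $2\pi$ with only real critical points and with successive critical values $\dots,c_n^2,b_n^2,c_{n+1}^2,\dots$. Any choice of one zero from each conjugate pair, together with the real zeros, is a \cis.
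\end{cor}

\begin{proof}
Take an axis with peaks of heights $\log c_n$. Between the $n$-th peak and the next put a double node if $b_n=0$. Otherwise put a saddle of height $\log b_n$, with one simple node attached on each side. Then $\zeta_\lambda=n(\lambda)$, and each value occurs once in a marking. The hypotheses give (H1) and (H2), and (H3) is clear. A path from the $n$-th marked node to another one passes through $x_n$ or $x_{n+1}$, so (H4) follows from (\ref{hn}).
\end{proof}

In Theorem \ref{LS} the geometry of $\Lambda$ and the weight are linked by an infinite product. Theorem \ref{main} shows that they can be prescribed separately, the geometry up to a bi-Lipschitz map.

\begin{cor}
Let $Z\subset\C$ be any sequence satisfying condition {\rm(i)} of Theorem \ref{LS}, and let $\{d_n\}$ satisfy {\rm(\ref{Ap})}. There are a \cis\ $\Lambda$ and a bi-Lipschitz bijection $\lambda:Z\to\Lambda$ with $1+|\Im\lambda(z)|\asymp1+|\Im z|$ such that the successive local maxima of $|F|^p$ on $\R$ equal $d_n$, up to a common factor.
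\end{cor}

\begin{proof}
Choose $L$ so that each rectangle $[nL,(n+1)L)\times[-L,L]$ contains a point $z_n\in Z$. Take an axis on which peaks of heights $h_n=\frac1p\log d_n$ alternate with double nodes $\lambda(z_n)$. For every other $z\in Z$ with $nL\le\Re z<(n+1)L$, join a new simple node $\lambda(z)$ to $\lambda(z_n)$ through a saddle of height $h_n+|\Im z|$. Attach it on the side indicated by $\Im z$, or on either side if $z$ is real. Add the mirror images, keeping all points of attachment distinct. Property (T3) follows from (\ref{M}) for $Z$.

The point $\zeta_{\lambda(z)}$ is within bounded distance of $L^{-1}\Re z+i\Im z$. So (H3) and the first part of (H4) follow from (\ref{M}) and (\ref{S}) for $Z$. A path from a marked node with $n(\lambda)=n$ to another marked node reaches at least the height $\min(h_n,h_{n+1})$, which gives the second part. Conditions (H1) and (H2) are clear. The assertions now follow from Theorem \ref{main}, from (\ref{comp}), and from (\ref{S}) for both sequences.
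\end{proof}

\section{The critical values of the generating function itself}

One might hope for a criterion that uses the Newtonian graph of $F$ and the moduli of its critical values, instead of those of $FF^*$. No such criterion exists.

\begin{prop}
Let $\lambda_n=n+i\varepsilon\log(1+|n|)$, $n\in\Z$, with $\varepsilon>0$ small, and let $F$ be the generating function. Then $F$ has the same Newtonian graph as $\sin\pi z$, and its critical values are bounded away from $0$ and $\infty$. However, no affine image of $\{\lambda_n\}$ is a \cis.
\end{prop}

\begin{proof}
We have $|\lambda_k-\lambda_n-(k-n)|\le\varepsilon\log(1+|k-n|)$. Comparing partial fractions term by term gives, uniformly in $n$,
\[F'(z)/F(z)=\pi\cot\pi(z-\lambda_n)+O(\varepsilon),\qquad|\Re z-n|\le\tfrac23 .\]
By Rouch\'e's theorem, $F'$ has one simple zero $\xi_n$ near each point $\lambda_n+\frac12$, and no other zeros. Integration shows that $F(\lambda_n+z)/F'(\lambda_n)$ is uniformly close to $\pi^{-1}\sin\pi z$ for $|z|\le\frac23$. Hence the two descending curves from $\xi_n$ end at $\lambda_n$ and $\lambda_{n+1}$, and
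\[|F(\xi_n)|\asymp|F'(\lambda_n)|=c\prod_{k\ne n}\frac{|\lambda_k-\lambda_n|}{|k-n|}\asymp1 .\]
The last relation holds because the square of the $k$-th factor lies between $1$ and $1+\varepsilon^2(k-n)^{-2}\log^2(1+|k-n|)$. Every affine image of the sequence has bounded consecutive distances and unbounded imaginary parts, and so violates (\ref{S}).
\end{proof}

By Theorem \ref{main}, some real \cis\ has a generating function with the same graph and, up to a common factor, the same moduli of critical values as this $F$.

\section{Summary and open questions}

Theorem \ref{main} parameterizes the \cis s of $PW_\pi^p$ for all $1<p<\infty$ and all positions in the plane. For other exponents there are no such sequences \cite{ls}. The parabolic type of the surface, the exponential type, the convergence of the product, and the Carleson and Muckenhoupt conditions all follow from inequalities between heights on a tree.

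As in \cite{sem}, the interpolation property itself is obtained from the known criterion, here Theorem \ref{LS}. Several of our constants come from normal families. It remains open to find sharp bounds for the norm of the interpolation operator in terms of the constants in (H1)--(H4).

\section{Lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{treelemma}]
Take the zeros of $G$ as nodes and its other critical points as saddles. From each saddle follow each descending direction to the next vertex. Such a vertex exists because the curve stays bounded. These arcs are the edges of a graph $T$, and the boundedness hypothesis gives (T3).

At a saddle, ascending and descending directions alternate, which gives (T1). The directions at a zero of multiplicity $k$, measured by $\frac12\arg G$, form a circle of length $k\pi$, which gives (T2). Every real point lies on a real descending curve from a local maximum. So $\R$ is a path in $T$, and conjugation gives (T4).

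Fix $t$. An ascending curve that leaves a node in a direction not occupied by an edge of $T_t$ meets no saddle below height $t$. Since it stays bounded, it continues up to that height. The curves belonging to one open arc of directions therefore fill a domain that $\frac12\log G$ maps conformally onto an open half-strip.

Following any other point of $\{u<t\}$ down to the first vertex, we see that it lies on $T_t$ or on an ascending curve from a saddle that meets no further vertex below height $t$. The latter curves are the seams. Near a saddle, gradient curves close to a downward edge turn into the neighboring ascending direction. This is the gluing rule of Section \ref{trees}.

That construction did not use that the graph is a tree. Hence $\{u<t\}$ is the surface $X_t$, and it deformation retracts onto $T_t$. These sets exhaust the connected and simply connected plane, so $T$ is connected and has no cycles. Finally, if $G$ arises from any weighted tree, its vertices, edges, heights and angles are by construction the ones just described. This proves uniqueness.
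\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
By symmetry we may work in the upper half-plane. A dyadic decomposition and (\ref{R1}) give, for $y\ge1$,
\begin{equation}\label{poisson}
|Pu(z)-h(x)|+y|\nabla Pu(z)|+y\sum_{\Im\lambda>0,\ |\lambda-z|\ge y/2}\frac{\Im\lambda}{|z-\lambda|^2}\le C\log(2+y).
\end{equation}
With (\ref{R2}) this proves (a) for $y\ge1$. By (\ref{R1}), the integral of $P|u-h(x)|$ over the segment $[x-1,x+1]+i\eta$ is bounded for $0<\eta\le2$. The submean inequality then gives (a) for $|y|\le1$.

Let $E$ be the union of the closed discs of radius $|\Im\lambda|^{1/2}$ about the zeros $\lambda$. For large $s$ put
\[W=\{\xi+i\eta:|\xi-x|\le s,\ s/2\le\eta\le2s\}.\]
By (\ref{R1}), at most $C\log s$ of these discs meet $W$. Their diameters add up to less than $s^{2/3}$.

Let $z'=\xi+i\eta\in W\setminus E$. At most $C\log s$ zeros lie within $\eta/2$ of $z'$. Each of them is at distance at least $s^{1/2}/2$ from $z'$, so that $g\le C\log s$ and $|\nabla g|\le Cs^{-1/2}$ for these zeros. For the other zeros we use (\ref{poisson}) and
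\[g(z',\lambda)\le\frac{2\eta\Im\lambda}{|z'-\lambda|^2},\qquad|\nabla g(z',\lambda)|\le\frac{2\Im\lambda}{|z'-\lambda|^2}.\]
Hence there is a large $Y$ such that for $s\ge Y$
\begin{equation}\label{good}
|u-h(x)-\pi\eta|\le s^{2/3},\qquad|\nabla u-(0,\pi)|\le s^{-1/3}\qquad\text{on }W\setminus E .
\end{equation}

A curve from $x+is$ to the circle of radius $s^{2/3}$ about this point cannot stay in $E$ until it first reaches the circle. So (\ref{good}) gives (b).

By (a) and (\ref{hlog}), the functions $G_x$ are locally uniformly bounded. Their limits have exponential type and at most polynomial growth on $\R$. By (b), the limits are unbounded on $\C$. A zero-free limit would be of the form $e^{\alpha+\beta z}$ and positive on $\R$, hence constant. This proves (c).

We next show that gradient curves contained in a fixed horizontal strip have bounded diameter. Consider such a curve of diameter one, and let $x$ be the real part of one of its points. The oscillation of $e^{-2h(x)}|G|$ on it is bounded below. Otherwise, as $\arg G$ is constant on the curve, some limit function in (c) would be constant on a nondegenerate continuum. Since $e^{-2h(x)}|G|\le C$ on the curve, it follows that $\max u\ge h(x)-C$ there, and that $u$ changes by at least a fixed $\varepsilon>0$.

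If a descending curve in the strip starts at $x+iy$ and contains $k$ consecutive arcs of diameter one from its starting point, then on the last of them
\[h(x)-C\log(2+k)\le\max u\le h(x)+C-(k-1)\varepsilon .\]
So $k$ is bounded, as claimed.

Now follow a descending curve from $x+is$, $s\ge Y$, as long as it stays in $W$. By (\ref{good}), each of the functions
\[\ell=\eta,\qquad\ell=\pm(\xi-x)+s^{-1/3}\eta\]
decreases strictly along the curve outside $E$. A value of $\ell$ above its initial value can thus be attained for the first time only in $E$. The set $\ell(E\cap W)$ has measure at most $2s^{2/3}$, so $\ell$ never exceeds its initial value by more than this amount. Consequently $\eta\le s+2s^{2/3}$ and $|\xi-x|\le3s^{2/3}$. The curve can therefore leave $W$ only through its lower side.

We repeat the argument at the heights $s/2,s/4,\dots$ until the height is below $Y$. The horizontal deviations add up to at most $Cs^{2/3}$. The same argument shows that a descending curve, once in $|\eta|\le Y$, stays in $|\eta|\le2Y$. There it has bounded diameter. This proves (d).

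A real interval without local maxima consists of at most two gradient curves, so its length is bounded. By (c) and Hurwitz's theorem, a unit interval contains a bounded number of zeros of $G'$. This proves (e).

For (f), let a gradient curve in $\{u\le t\}$ join a point $z_0$ of a fixed bounded set to $z$. If it descends from $z_0$, then $z$ is bounded by (d). Otherwise it descends from $z$ to $z_0$, and (d) gives $|x|\le C(1+|y|)^{2/3}$, where $C$ now depends on the bounded set. If $|y|$ is large, (b) and (\ref{hlog}) yield
\[t\ge\pi|y|-5|y|^{2/3}-C\log(2+|y|).\]
Hence $y$ is bounded, and so is $x$.
\end{proof}

\end{document}
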